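\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stable limit theorems for the parabolic Anderson model]{Stable limit theorems for the parabolic Anderson model with Gaussian potentials}
\author{Claude}
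\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\partial_tu=\Delta u+\xi u$ on $\R^d$ with $u(0,\cdot)\equiv1$. For spatial white noise on the line, Kim, Kim and Yi recently obtained $\alpha$-stable limits, $0<\alpha<2$, for the integral of $u(t,\cdot)$ over a growing interval. We extend their theorem to Gaussian noises with compactly supported covariance in any dimension, either constant or white in time, and to the endpoint $\alpha=2$. The only asymptotic input is the moment Lyapunov exponent, which must be differentiable at $\alpha$. In particular, we prove stable fluctuations for the stochastic heat equation with space--time white noise. For spatial white noise on the line, we determine the critical windows of the law of large numbers and of the central limit theorem. For spatial white noise on the plane, we obtain stable limits at every fixed time beyond an explicit threshold. The main step uses Ehrhard's inequality to turn logarithmic tail estimates into regular variation.

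\smallskip
\noindent\emph{Keywords:} parabolic Anderson model, stochastic heat equation, stable limit laws, Ehrhard's inequality

\noindent\emph{MSC 2020:} Primary 60H15, 60F05; secondary 60G15, 60K37.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The problem}

The subject of this paper is the parabolic Anderson model (PAM)
\begin{equation}\label{eq:PAM}
\partial_tu=\Delta u+\xi u\quad\text{on }(0,\infty)\times\R^d,\qquad u(0,\cdot)\equiv1,
\end{equation}
driven by a centered Gaussian noise that is either static or white in time:
\[
\text{(S)}\quad \E[\xi(x)\xi(y)]=\Gamma(x-y),\qquad\qquad
\text{(W)}\quad \E[\xi(t,x)\xi(s,y)]=\delta_0(t-s)\Gamma(x-y).
\]
Except in Theorem~\ref{thm:plane}, we assume that either $d=1$ and $\Gamma=\delta_0$, or $\Gamma$ is a nonnegative integrable function with compact support. Writing $\Gamma(x)=\int e^{ik\cdot x}\mu(dk)$, we also assume that
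\begin{equation}\label{eq:Dalang}
\int_{\R^d}(1+|k|^2)^{\eta-1}\mu(dk)<\infty\qquad\text{for some }\eta\in(0,1).
\end{equation}
For $\Gamma=\delta_0$ we take $\eta=1/3$.

Let $j$ be a smooth even probability density supported in the unit ball, and let $j_\ve=\ve^{-d}j(\cdot/\ve)$, $\ve\le1$. Mollify in space, so that $\xi_\ve=j_\ve*\xi$ has spatial covariance $\Gamma_\ve=\Gamma*j_\ve*j_\ve$. If $W$ is a Brownian motion with generator $\Delta$, started at $x$ under $\Pp_x$, set
\begin{equation}\label{eq:FK}
u_\ve(t,x):=\E_x\bigl[e^{\cA_\ve-c_\ve t}\bigr],\qquad \cA_\ve:=\int_0^t\xi_\ve(t-s,W_s)\,ds,
\end{equation}
where $c_\ve=0$ in case (S) and $c_\ve=\Gamma_\ve(0)/2$ in case (W). It is standard that $u_\ve(t,x)$ converges in every $L^p(\Pp)$, $p<\infty$, as $\ve\downarrow0$ (see \cite{BC95,Che14,HHNT15}). The limit $u$ is the Stratonovich solution of \eqref{eq:PAM} in case (S) and the It\^o solution in case (W). It is stationary in $x$.

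We ask for the limit law of the integral of $u(t,\cdot)$ over a box that grows with $t$. The model for this question is the theory of sums of i.i.d.\ random exponentials \cite{BABM05}, where the limit is Gaussian if there are many summands and stable if there are few. For the lattice PAM, the Gaussian regime was studied in \cite{BAMR05,CM07}. Stable limits for static lattice potentials were studied in \cite{GS15} and established for Weibull tails in \cite{BAMR19}.

In the continuum, Kim and Yi \cite{KY22} proved laws of large numbers and a central limit theorem for space--time white noise. The closest work to ours, and the only stable limit theorem in the continuum that we know of, is due to Kim, Kim and Yi \cite{KKY26}. They treat case (S) with $d=1$ and $\Gamma=\delta_0$, on intervals of length exactly $\exp(\alpha^3t^3/24)$. They obtain an $\alpha$-stable limit for $\alpha<2$ and a Gaussian limit for $\alpha>2$, and leave $\alpha=2$ open \cite[Remark~1.5]{KKY26}. Following \cite{KT24}, they also record stable fluctuations for space--time white noise as an open problem.

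A stable limit requires the ratio $\Pp(X>yB)/\Pp(X>B)$ to converge, where $X$ is the contribution of one block and both probabilities are exponentially small. In \cite{BAMR19,KKY26} each probability is computed by spectral methods, which are not available when the noise depends on time. We show that the ratio can be found without computing either probability. The reason is that $\log X$ is a convex function of the noise, and this allows logarithmic asymptotics to be differentiated.

\subsection{Main results}

Let $Q_R:=(-R/2,R/2)^d$ and $M(t):=\int_{Q_1}u(t,x)\,dx$. Suppose that, for some function $h=h(t)\ge t$, the Lyapunov exponents
\begin{equation}\label{eq:gamma}
\gamma(p):=\lim_{t\to\infty}\frac1{h}\log\E[M(t)^p],\qquad p>0,
\end{equation}
exist and are finite. Given $L=L(t)$, choose any block length $\ell=\ell(t)$ with
\begin{equation}\label{eq:ell}
L/\ell\in\mathbb N,\qquad \log h\ll\log\ell\ll h,
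\end{equation}
and put
\[
U:=\int_{Q_L}u(t,x)\,dx,\qquad U_0:=\int_{Q_\ell}u(t,x)\,dx,\qquad n:=(L/\ell)^d.
\]
The normalizations $B$, $\sigma$ and the centering $A$ are defined by
\begin{equation}\label{eq:norm}
n\,\Pp(U_0>B)=1,\qquad \sigma^2:=n\,\E[(U_0\wedge B)^2],\qquad
A:=\begin{cases}0,&\alpha<1,\\ \E[U_0;\,U_0\le B],&\alpha=1,\\ \E[U_0],&\alpha>1.\end{cases}
\end{equation}
For $\alpha\in(0,2)$, let $\mathbb S_\alpha$ be the stable law with characteristic function
\[
z\mapsto\exp\Bigl(\int_0^\infty\bigl(e^{izy}-1-izy\chi(y)\bigr)\,\alpha y^{-\alpha-1}\,dy\Bigr),
\]
where $\chi$ equals $0$, $\one_{(0,1]}$ or $1$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. This is the limit law of \cite[Theorem~1.4]{KKY26}.

\begin{theorem}[Stable and critical Gaussian limits]\label{thm:main}
Let $\alpha\in(0,2]$. Assume \eqref{eq:gamma}, that $\gamma$ is differentiable at $\alpha$, and that $J:=\alpha\gamma'(\alpha)-\gamma(\alpha)>0$. Let $L$ be any function with $d\log L\sim Jh$. Then \eqref{eq:norm} defines a unique $B$ for large $t$, and $h^{-1}\log B\to\gamma'(\alpha)$. Moreover, as $t\to\infty$,
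\begin{align}
\frac{U-nA}{B}&\xrightarrow{\ d\ }\mathbb S_\alpha&&\text{if }\alpha<2,\label{eq:stable}\\
\frac{U-\E[U]}{\sigma}&\xrightarrow{\ d\ }\cN(0,1)&&\text{if }\alpha=2.\label{eq:gauss}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:examples}
The hypotheses of Theorem~\ref{thm:main} hold for every $\alpha\in(0,2]$ in the following cases.
\begin{enumerate}
\item[(a)] Spatial white noise on $\R$: $h=t^3$, $\gamma(p)=p^3/48$ and $J=\alpha^3/24$.
\item[(b)] Space--time white noise on $\R$: $h=t$, $\gamma(p)=(p^3-p)/48$ and $J=\alpha^3/24$.
\item[(c)] Case \textup{(S)} in any dimension, with $\Gamma\not\equiv0$ H\"older continuous: $h=t^2$, $\gamma(p)=\Gamma(0)p^2/2$ and $J=\Gamma(0)\alpha^2/2$.
\end{enumerate}
In case \textup{(W)}, in any dimension, \eqref{eq:gamma} always holds with $h=t$. The theorem then applies to all but countably many of the $\alpha\in(0,2]$ with $\alpha\gamma'(\alpha+)>\gamma(\alpha)$.
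\end{corollary}

Part (b) settles the problem on space--time white noise mentioned above. In case (a), the spectral estimates of \cite{KKY26} make the normalizations explicit. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}[Critical windows]\label{thm:window}
Let $\xi$ be spatial white noise on $\R$. Suppose that $\alpha_t:=(24\log L)^{1/3}/t\to\alpha\in(0,2]$, and take $\ell\sim e^t$. Then
\begin{equation}\label{eq:Bexplicit}
B\sim\frac\pi2\Bigl(\frac{4\pi}{\alpha_tt}\Bigr)^{1-1/\alpha_t}e^{\alpha_t^2t^3/16},
\end{equation}
\begin{equation}\label{eq:moments}
\E[U]\sim\tfrac14(\pi t)^{3/2}Le^{t^3/48},\qquad \Var(U)\sim\pi^{7/2}(t/2)^{1/2}Le^{t^3/6}.
\end{equation}
Suppose also that $t^{-3/2}(\log L-\alpha^3t^3/24)\to s\in[-\infty,\infty]$.
\begin{enumerate}
\item[(i)] If $\alpha=1$, then $U/\E[U]\to\Phi(2\sqrt2\,s)$ in probability.
\item[(ii)] If $\alpha=2$, then $(U-\E[U])/\sqrt{\Var(U)}\xrightarrow{\ d\ }\cN(0,\Phi(s))$.
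\end{enumerate}
\end{theorem}

Taking $\alpha_t\equiv\alpha<2$ in \eqref{eq:stable} and \eqref{eq:Bexplicit} recovers \cite[Theorem~1.4]{KKY26}. For the remaining length $L=e^{t^3/3}$, the limit in (ii) is $\cN(0,1/2)$.

Our last result concerns spatial white noise on $\R^2$, which violates \eqref{eq:Dalang}. Hairer and Labb\'e \cite{HaL15} showed that, for suitable constants $c_\ve=\frac1{2\pi}\log\frac1\ve+c+o(1)$, the functions \eqref{eq:FK} converge in probability, locally uniformly on $(0,\infty)\times\R^2$. We again call the limit $u$. Moments in this model blow up in finite time (see \cite{Mat22}), so there are no Lyapunov exponents, and stable laws appear already at a fixed time. Let
\[
t_*:=2\inf_{0\ne g\in H^1(\R^2)}\frac{\|\nabla g\|_2^2\,\|g\|_2^2}{\|g\|_4^4}.
\]

\begin{theorem}[White noise on the plane]\label{thm:plane}
Let $\xi$ be spatial white noise on $\R^2$. Fix $t>0$ and set $\alpha:=t_*/t$. Then $y\mapsto\Pp(M(t)>y)$ is regularly varying at infinity with index $-\alpha$. If $t>t_*/2$ and $\ell$ satisfies \eqref{eq:ell} with $h=\log L$, then \eqref{eq:stable} holds as $L\to\infty$, and $B=L^{2/\alpha+o(1)}$.
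\end{theorem}

\begin{remark}
Outside Theorem~\ref{thm:window}, $B$ is specified as a quantile, and we compute only its exponential order. We do not prove differentiability of $\gamma$ for a general noise of type (W). Long-range covariances are not covered.
\end{remark}

The proofs run as follows. By Ehrhard's inequality \cite{Ehr83}, $\log U_0$ has the law of $T(G)$, where $G$ is standard normal and $T$ is convex. Markov's inequality places a rescaling of $T$ below a parabola, and a large deviation lower bound makes the two touch. A convex function that touches a parabola from below has the slope of the parabola near the contact point. This slope gives $n\Pp(U_0>yB)\to y^{-\alpha}$. As in \cite{BAMR19,KKY26}, we then compare $U$ with a sum of independent blocks. The comparison in \cite{KKY26} uses moment bounds that are accurate up to polynomial factors in $t$. We do not have such bounds, and instead control the boundary cells by the law of a whole block.

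The representation $T(G)$ is classical. Ehrhard's inequality has been applied to lower deviations \cite{PV18}, to moment generating functions \cite{CheW23}, and to moderate deviations of Gaussian maxima \cite{CheY26}. Liu and Xie \cite{LX26} observed that the representation survives weak limits, and used it to compare moments of polymer partition functions and of the critical stochastic heat flow. To our knowledge, its use to obtain regular variation and stable limits is new.

Section~\ref{sec:tails} contains the tail estimate, and Section~\ref{sec:sums} the comparison with independent blocks. Theorems~\ref{thm:main}, \ref{thm:window} and~\ref{thm:plane} are proved in Sections~\ref{sec:main}, \ref{sec:window} and~\ref{sec:plane}. Appendix~\ref{app} contains two routine Feynman--Kac estimates.

\medskip
\noindent\textbf{Notation.}
The relations $f\sim g$, $f\ll g$ and $f\asymp g$ mean that $f/g$ tends to $1$, tends to $0$, and stays between two positive constants, respectively. We put $\bar\Phi=1-\Phi$. A quantity is \emph{negligible} if it is $O(e^{-Kh})$ for every $K$. Constants $c,C>0$ may change between occurrences.

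\section{Tails of log-convex functionals of a Gaussian noise}\label{sec:tails}

\subsection{The convex representation}

Let $\cE$ be the class of random variables that have the law of $e^{T(G)}$, where $G$ is standard normal and $T:\R\to\R$ is convex and nondecreasing. Ehrhard's inequality \cite{Ehr83} states that the standard Gaussian measure $\mathsf g$ on $\R^m$ satisfies
\[
\Phi^{-1}\bigl(\mathsf g(\theta K+(1-\theta)K')\bigr)\ge\theta\,\Phi^{-1}(\mathsf g(K))+(1-\theta)\,\Phi^{-1}(\mathsf g(K'))
\]
for $\theta\in(0,1)$ and convex sets $K,K'$ of positive measure. The next lemma is essentially known (see \cite{LX26}).

\begin{lemma}\label{lem:class}
\begin{enumerate}
\item[(i)] If $X_i\in\cE$ converge in law to a finite $X$ with $\Pp(X>0)>0$, then $X\in\cE$.
\item[(ii)] For every cube $Q$ and $t>0$, both $\int_Qu_\ve(t,x)\,dx$ and $\int_Qu(t,x)\,dx$ belong to $\cE$.
\end{enumerate}
\end{lemma}

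\begin{proof}
(i) Let $e^{T(a)}\in[0,\infty)$ be the quantile of $X$ at level $\Phi(a)$, and let $T_i$ represent $X_i$. Then $T_i\to T$ outside a countable set, and $T(a)$ is finite for large $a$. To the left of two such points, $T_i$ lies above the line through them. Hence $T$ is finite everywhere. It is monotone, and convex outside a countable set, so it is convex.

(ii) First let $F$ be a finite convex function on $\R^m$, and let $T(a)$ be its quantile at level $\Phi(a)$ under $\mathsf g$. Then $T(a)\le r$ if and only if $\mathsf g(F\le r)\ge\Phi(a)$. Ehrhard's inequality for the sublevel sets of $F$ shows that the epigraph of $T$ is convex. Thus $e^F\in\cE$.

Now let $G_1,G_2,\dots$ be an orthonormal basis of the Gaussian space of $\xi$. For a fixed path $W$, we have $\cA_\ve=\sum_ia_i(W)G_i$, with $\sum_ia_i(W)^2$ bounded uniformly in $W$. The conditional expectation of $\int_Qu_\ve$ given $G_1,\dots,G_m$ is
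\[
\int_Q\E_x\Bigl[\exp\Bigl(\sum_{i\le m}a_i(W)G_i+\frac12\sum_{i>m}a_i(W)^2-c_\ve t\Bigr)\Bigr]dx.
\]
By H\"older's inequality its logarithm is a finite convex function of $(G_1,\dots,G_m)$. Apply (i) as $m\to\infty$, using martingale convergence, and again as $\ve\downarrow0$. The limits have positive mean.
\end{proof}

\subsection{From logarithmic estimates to regular variation}

In the following proposition $X$, $h$ and $n$ depend on a parameter tending to infinity, and $h\to\infty$.

\begin{proposition}\label{prop:tail}
Let $\alpha,J>0$ and $x_0\in\R$. Suppose that $X\in\cE$, that $\log n\sim Jh$, and that
\begin{gather}
\limsup_{p\uparrow\alpha}\ \limsup\ h^{-1}\log\E[X^p]\le\alpha x_0-J,\label{eq:H1}\\
\liminf\ h^{-1}\log\Pp(X>e^{xh})\ge-J\qquad\text{for all }x<x_0.\label{eq:H2}
\end{gather}
Then eventually there is a unique $B$ with $n\Pp(X>B)=1$, and $h^{-1}\log B\to x_0$. For $Y:=X/B$ and every $y>0$,
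\begin{align}
n\,\Pp(Y>y)&\to y^{-\alpha},\label{eq:T1}\\
n\,\E[(Y\wedge y)^q]&\to\frac{q}{q-\alpha}\,y^{q-\alpha}&&\text{if }q>\alpha,\label{eq:T2}\\
n\,\E[(Y-y)_+]&\to\frac{y^{1-\alpha}}{\alpha-1}&&\text{if }\alpha>1.\label{eq:T3}
\end{align}
\end{proposition}

\begin{proof}
Let $T$ represent $X$, and set
\[
\tau(s):=\frac{T(s\sqrt h)}h,\qquad s_0:=\sqrt{2J},\qquad f(s):=x_0+\frac{s^2-s_0^2}{2\alpha}.
\]

\emph{Step 1: $\tau$ touches $f$ from below.} For $s>0$ we have $\E[X^p]\ge e^{ph\tau(s)}\bar\Phi(s\sqrt h)$ and $\log\bar\Phi(s\sqrt h)\sim-s^2h/2$. Letting $p\uparrow\alpha$ in \eqref{eq:H1} gives
\begin{equation}\label{eq:below}
\limsup\tau(s)\le f(s),\qquad s>0.
\end{equation}
If $s>s_0$ and $x<x_0$, then \eqref{eq:H2} gives $\Pp(X>e^{xh})>\bar\Phi(s\sqrt h)$ eventually, which forces $\tau(s)>x$. So $\liminf\tau(s)\ge x_0$ for $s>s_0$. By convexity, $\tau(s_0+\theta)\le(1-\theta)\tau(s_0)+\theta\tau(s_0+1)$ for $\theta\in(0,1)$. Using \eqref{eq:below} at $s_0+1$ and letting $\theta\downarrow0$, we get $\liminf\tau(s_0)\ge x_0$. Hence
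\begin{equation}\label{eq:touch}
\tau(s_0)\to f(s_0)=x_0.
\end{equation}

\emph{Step 2: the slope of $\tau$.} Fix $\kappa\in(0,s_0/2)$. By convexity, every difference quotient of $\tau$ on $[s_0-\kappa,s_0+\kappa]$ is at most
\[
\frac{\tau(s_0+2\kappa)-\tau(s_0+\kappa)}\kappa\le\frac{\tau(s_0+2\kappa)+\tau(s_0-\kappa)-2\tau(s_0)}\kappa\le\frac{s_0}\alpha+\frac{5\kappa}{2\alpha}+o(1),
\]
where the last step uses \eqref{eq:below} and \eqref{eq:touch}. In the same way, every such quotient is at least
\[
\frac{\tau(s_0-\kappa)-\tau(s_0-2\kappa)}\kappa\ge\frac{2\tau(s_0)-\tau(s_0+\kappa)-\tau(s_0-2\kappa)}\kappa\ge\frac{s_0}\alpha-\frac{5\kappa}{2\alpha}-o(1).
\]
Take $\kappa$ small and let $I:=\sqrt h\,[s_0-\kappa,s_0+\kappa]$. Eventually $T$ is strictly increasing on $I$ and to its right, so $\Pp(X>e^{T(a)})=\bar\Phi(a)$ for $a\in I$. Since $-(\log\bar\Phi)'(a)\sim a$ as $a\to\infty$, we have, uniformly over $a<a'$ in $I$,
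\[
T(a')-T(a)=(a'-a)\sqrt h\,\bigl(s_0/\alpha+O(\kappa)\bigr),\qquad
\log\frac{\bar\Phi(a)}{\bar\Phi(a')}=(a'-a)\sqrt h\,\bigl(s_0+O(\kappa)\bigr).
\]
The ratio of the second quantity to the first is $\alpha+O(\kappa)$.

Define $a_n$ by $n\bar\Phi(a_n)=1$, so that $a_n/\sqrt h\to s_0$. Then $B=e^{T(a_n)}$ is the unique solution of $n\Pp(X>B)=1$, and $h^{-1}\log B\to x_0$. Also, $T(I)$ contains an interval centered at $\log B$ whose length is of order $h$. We conclude that for every $\theta>0$ there is $\delta>0$ such that, eventually,
\begin{equation}\label{eq:Potter}
y^{-\alpha}e^{-\theta|\log y|}\le n\,\Pp(Y>y)\le y^{-\alpha}e^{\theta|\log y|}\qquad\text{whenever }|\log y|\le\delta h.
\end{equation}
This proves \eqref{eq:T1}.

\emph{Step 3: truncated moments.} The left-hand sides of \eqref{eq:T2} and \eqref{eq:T3} equal
\[
\int_0^yqr^{q-1}\,n\Pp(Y>r)\,dr\qquad\text{and}\qquad\int_y^\infty n\Pp(Y>r)\,dr.
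\]
Fix $\theta<q-\alpha$ in the first case and $\theta<\alpha-1$ in the second, and take $\delta$ from \eqref{eq:Potter}. On the range $|\log r|\le\delta h$, dominated convergence gives the stated limits. For any $\beta>0$, \eqref{eq:H1} provides $p<\alpha$, as close to $\alpha$ as we wish, such that $n\E[Y^p]\le e^{\beta h}$ eventually. By Markov's inequality, the remaining ranges contribute at most $Ce^{\beta h-(q-p)\delta h}$ and $Ce^{\beta h-(p-1)\delta h}$, respectively. These tend to zero when $\beta$ and $\alpha-p$ are small.
\end{proof}

\section{Sums of locally dependent variables}\label{sec:sums}

Let $k:=\lfloor\sqrt\ell\rfloor$ and $\rho:=\ell/k$. Tile $\R^d$ by cubic \emph{cells} of side $\rho$, indexed by $z\in\Z^d$, so that $Q_L$ consists of $n$ \emph{blocks} of side $\ell$, each made of $k^d$ cells. Let $u_z$ be the integral of $u(t,\cdot)$ over cell $z$. The sum of the $u_z$ over a block has the law of $U_0$. We use the supremum distance on $\Z^d$.

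\begin{proposition}\label{prop:sums}
Assume \eqref{eq:ell}, and suppose that $X=U_0$ satisfies the hypotheses of Proposition~\ref{prop:tail} with $\alpha\in(0,2]$. Suppose that there are $v_z\ge0$ such that $(u_z,v_z)_{z\in\Z^d}$ is stationary and the following hold.
\begin{enumerate}
\item[(a)] The restrictions of $v$ to two sets at distance at least $3$ are independent.
\item[(b)] $\E|u_0-v_0|^p$ is negligible for some $p\in(0,1]$.
\item[(c)] If $\alpha=2$, then $n(\E U_0)^2/B^2\to0$.
\end{enumerate}
Then \eqref{eq:stable} holds if $\alpha<2$, and \eqref{eq:gauss} holds if $\alpha=2$.
\end{proposition}

\begin{proof}
Let $(u^*_z,v^*_z)$ be a field that has the law of $(u_z,v_z)$ on each block, but is independent between blocks. Its total $U^*:=\sum_zu_z^*$ is a sum of $n$ independent copies of $U_0$. Put $Y=U_0/B$.

\emph{Step 1: the limit of $U^*$.} Let $\alpha<2$. By \eqref{eq:T1}, \eqref{eq:T2} with $q=2$, and the convergence criterion for triangular arrays \cite[Chapter~IV]{Pet75}, $U^*/B-n\E[Y;Y\le1]$ converges to the infinitely divisible law with exponent
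\[
\int_0^\infty\bigl(e^{izy}-1-izy\one_{\{y\le1\}}\bigr)\alpha y^{-\alpha-1}dy.
\]
This is the claim for $U^*$ when $\alpha=1$. If $\alpha<1$, \eqref{eq:T2} gives $n\E[Y;Y\le1]\to\int_0^1\alpha y^{-\alpha}dy$. If $\alpha>1$, \eqref{eq:T3} gives $n\E[Y;Y>1]\to\int_1^\infty\alpha y^{-\alpha}dy$. So \eqref{eq:stable} holds for $U^*$ in all three cases. Note also that $\sigma\asymp B$ by \eqref{eq:T2}.

Let $\alpha=2$. By \eqref{eq:T1} and Fatou's lemma,
\[
\sigma^2/B^2=\int_0^12y\,n\Pp(Y>y)\,dy\to\infty.
\]
By \eqref{eq:T3}, replacing each of the $n$ summands by its minimum with $B$ changes $U^*$ by $O(B)=o(\sigma)$ in $L^1$. The new summands are bounded by $B=o(\sigma)$, and by (c) their total variance is $(1+o(1))\sigma^2$. Lindeberg's theorem gives \eqref{eq:gauss} for $U^*$.

\emph{Step 2: estimates for one cell.} We claim that
\begin{equation}\label{eq:cell}
nk^d\,\Pp(v_0>2B)\le C,\qquad nk^d\,\E[(v_0\wedge2B)^2]\le C\sigma^2.
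\end{equation}
Let $f(x)$ be either $(x-1)_+\wedge1$ or $x^2\wedge1$. Each is the minimum of $1$ and a superadditive function on $[0,\infty)$, so
\[
f\Bigl(\sum_ix_i\Bigr)\ge1\wedge\sum_if(x_i)\ge1-\prod_i\bigl(1-f(x_i)\bigr).
\]
A block contains at least $(k/3)^d$ cells at mutual distance at least $3$. Since $f$ is bounded and Lipschitz, and $n$, $k$, $B^{-1}$ are at most $e^{O(h)}$, (a) and (b) give
\[
1-\exp\bigl(-(k/3)^d\,\E f(v_0/B)\bigr)\le\E f(Y)+o(1/n).
\]
The right-hand side tends to zero, because $Y\to0$ in probability. Therefore
\[
nk^d\,\E f(v_0/B)\le Cn\,\E f(Y)+o(1).
\]
For the first choice of $f$, $n\E f(Y)\le1$. For the second, $n\E f(Y)=\sigma^2/B^2\ge1$. This proves \eqref{eq:cell}.

\emph{Step 3: comparison of $U$ and $U^*$.} Call a cell a \emph{boundary cell} if it lies in the last two layers of its block in some coordinate direction. There are $N\le2d\,nk^{d-1}$ such cells in $Q_L$. By \eqref{eq:cell}, the probability that $v_z>2B$ for one of them is $O(1/k)$. By (a) and \eqref{eq:cell}, the sum of $v_z\wedge2B$ over the boundary cells has variance at most
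\[
5^dN\,\E[(v_0\wedge2B)^2]=O(\sigma^2/k).
\]
Both bounds also hold for $v^*$. Let $S$ and $S^*$ be the sums of $v_z$ and $v_z^*$ over the other cells, and let $b:=N\E[v_0\wedge2B]$. Using (b) once more, we obtain
\[
U=S+b+o_{\Pp}(\sigma),\qquad U^*=S^*+b+o_{\Pp}(\sigma).
\]
Non-boundary cells in different blocks are at distance at least $3$, so $S$ and $S^*$ have the same law by (a). The limits of Step~1 therefore hold for $U$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}}\label{sec:main}

For an open cube $D$, let $u_\ve^D$ be defined by \eqref{eq:FK} with the expectation restricted to paths that stay in $D$ during $[0,t]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check the hypotheses of Proposition~\ref{prop:tail} with $x_0=\gamma'(\alpha)$. By Lemma~\ref{lem:class}, $U_0\in\cE$, and $\log n\sim Jh$ by \eqref{eq:ell}. The variable $U_0$ is at least $M(t)$, and at most a sum of $\lceil\ell\rceil^d=e^{o(h)}$ variables with the law of $M(t)$. Hence
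\begin{equation}\label{eq:blockmoments}
h^{-1}\log\E[U_0^p]\to\gamma(p),\qquad p>0.
\end{equation}
As $\gamma$ is convex, it is continuous, and \eqref{eq:H1} follows.

For \eqref{eq:H2}, let $\widehat\Pp$ have density $U_0^\alpha/\E[U_0^\alpha]$. For $\delta>0$ and $\theta\in(0,\alpha)$, Markov's inequality gives
\[
\widehat\Pp\bigl(\pm(h^{-1}\log U_0-x_0)\ge\delta\bigr)\le\exp\bigl(h[\gamma(\alpha\pm\theta)-\gamma(\alpha)\mp\theta x_0-\theta\delta+o(1)]\bigr).
\]
For small $\theta$ this tends to zero, by differentiability at $\alpha$. Thus, eventually,
\[
\Pp\bigl(U_0>e^{(x_0-\delta)h}\bigr)\ge\tfrac12\,\E[U_0^\alpha]\,e^{-\alpha(x_0+\delta)h}=e^{-(J+\alpha\delta+o(1))h}.
\]
Letting $\delta\downarrow0$ proves \eqref{eq:H2}.

It remains to check (a)--(c) of Proposition~\ref{prop:sums}. Let $D_z$ be the open cube of side $2\rho$ concentric with cell $z$. Let $v_z$ be the conditional expectation of $u_z$ given the noise in the $1$-neighborhood of $D_z$, at all times. If $z$ and $z'$ are at distance at least $3$, then $D_z$ and $D_{z'}$ are at distance at least $\rho$. Since $\Gamma$ has compact support, (a) holds for large $t$.

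Conditional expectation is an orthogonal projection, and $u_\ve^{D_0}$ is measurable with respect to the conditioning that defines $v_0$. So Lemma~\ref{lem:local}, with $r=\rho/2$ and $\ve\downarrow0$, gives
\[
\E|u_0-v_0|^2\le C\rho^{2d}\exp\bigl(Ct^{1+1/\eta}-\rho^2/(16t)\bigr).
\]
By \eqref{eq:ell}, $\rho$ exceeds every power of $h\ge t$. Hence the bound is negligible, and (b) holds with $p=1$.

Finally, let $\alpha=2$. The function $\gamma(p)/p$ is nondecreasing, and its derivative at $2$ is $J/4>0$. Therefore
\[
h^{-1}\log\bigl(n(\E U_0)^2/B^2\bigr)\to J+2\gamma(1)-2\gamma'(2)=2\gamma(1)-\gamma(2)<0,
\]
which is (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
\emph{Case \textup{(W)} and part \textup{(b)}.} Let $\cF_t$ be generated by the noise up to time $t$. By the Markov property of $W$,
\[
u_\ve(t+s,0)=\int u_\ve(t,y)\,\pi(dy),
\]
where the random measure $\pi$ is independent of $\cF_t$ and its total mass has the law of $u_\ve(s,0)$. Apply Jensen's inequality to the normalized measure, use stationarity, and let $\ve\downarrow0$. We find that $t\mapsto\log\E[u(t,0)^p]$ is subadditive for $p\ge1$ and superadditive for $p\le1$. Its absolute value is at most $C_p(1+t)$, by \eqref{eq:replica}, Lemma~\ref{lem:exp}, $\E u=1$ and H\"older's inequality. By Fekete's lemma, $t^{-1}\log\E[u(t,0)^p]$ has a finite limit.

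We next show that, for every $p>0$,
\begin{equation}\label{eq:pointblock}
\E[u(t+1,0)^p]\asymp\E[M(t)^p].
\end{equation}
Let $Z:=\E_0[u_\ve(t,W_1)]$. For independent Brownian motions $W^1,\dots,W^m$,
\[
\E[u_\ve(t+1,0)^m\mid\cF_t]=\E_0^{\otimes m}\Bigl[\exp\Bigl(\sum_{i<i'}\int_0^1\Gamma_\ve(W^i_s-W^{i'}_s)\,ds\Bigr)\prod_iu_\ve(t,W_1^i)\Bigr].
\]
This equals $Z$ for $m=1$. For every $m$ it is at most $C_mZ^m$: condition on the endpoints, and use H\"older's inequality and Lemma~\ref{lem:exp}(ii). By H\"older's inequality again, $\E[u_\ve(t+1,0)^p\mid\cF_t]\asymp Z^p$ for all $p>0$, uniformly in $\ve$ and $t$. Moreover,
\[
c\int_{Q_1}u_\ve(t,x)\,dx\le Z\le C\sum_{z\in\Z^d}e^{-|z|^2/8}\int_{z+Q_1}u_\ve(t,x)\,dx.
\]
Take $p$-th moments, using Minkowski's inequality if $p\ge1$ and subadditivity of $x^p$ if $p<1$. Letting $\ve\downarrow0$ proves \eqref{eq:pointblock}. So \eqref{eq:gamma} holds with $h=t$, and the convex function $\gamma$ is differentiable outside a countable set.

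For space--time white noise, $u(t,x)$ has the law of $\mathcal Z(t/2,x/2)$, where $\partial_t\mathcal Z=\frac12\partial_x^2\mathcal Z+\xi\mathcal Z$ and $\mathcal Z(0,\cdot)\equiv1$. Ghosal and Lin \cite[Theorem~1.1]{GL23} proved that $t^{-1}\log\E[\mathcal Z(t,0)^p]\to(p^3-p)/24$ for every real $p>0$. With \eqref{eq:pointblock}, this gives (b).

\emph{Part \textup{(a)}.} Let $\tilde U_R:=\lim_{\ve\downarrow0}\int_{Q_R}u_\ve^{Q_R}(t,x)\,dx$ be the mass of the Dirichlet solution. For $R\sim e^t$, Lemma~\ref{lem:local} with $r=t^4$ and $\eta=1/3$ gives
\begin{equation}\label{eq:sandwich}
\tilde U_R\le\int_{Q_R}u(t,x)\,dx\le\tilde U_{R+2t^4}+\mathcal R,\qquad \E[\mathcal R^p]=O(e^{-t^6})\ \text{ for all }p>0,
\end{equation}
with $\mathcal R\ge0$. By \cite[Proposition~3.1]{KKY26}, $\log\E[\tilde U_R^p]=p^3t^3/48+O(t)$ for all $p>0$ and $R\sim e^t$. The comparison used for \eqref{eq:blockmoments} now gives (a).

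\emph{Part \textup{(c)}.} Here $\xi$ is continuous, and \eqref{eq:FK} holds without mollification. Splitting according to the maximal displacement of $W$, we get
\[
M(t)\le2d\sum_{i\ge0}e^{-i^2/(4t)}\exp\Bigl(t\sup_{Q_{2i+3}}\xi\Bigr).
\]
Gaussian concentration gives $\E\exp(pt\sup_{Q_1}\xi)\le\exp(Cpt+\Gamma(0)p^2t^2/2)$. Covering $Q_{2i+3}$ by unit cubes, we obtain $\log\E[M(t)^p]\le\Gamma(0)p^2t^2/2+O(t)$.

Conversely, fix $\delta\in(0,1)$. The paths that start in $Q_{\delta}$ and stay in $Q_{2\delta}$ up to time $t\ge1$ have mass at least $e^{-C_\delta t}$ under $dx\,\Pp_x$. Jensen's inequality on this set gives $M(t)\ge\exp(-C_\delta t+t\int\xi\,d\pi_t)$, for a deterministic probability measure $\pi_t$ on $Q_{2\delta}$. The Gaussian variable $\int\xi\,d\pi_t$ has variance at least $\inf_{Q_{4\delta}}\Gamma$. Letting $t\to\infty$ and then $\delta\downarrow0$ gives the matching lower bound.
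\end{proof}

\section{Proof of Theorem~\ref{thm:window}}\label{sec:window}

Let $\lambda_1<\lambda_2$ be the lowest Dirichlet eigenvalues of $-\partial_x^2-\xi$ on $Q_R$, and let $\varphi_1$ be the $L^2$-normalized ground state. Set
\[
\nu(a):=\frac{\sqrt a}\pi e^{-\frac83a^{3/2}},\qquad w(a):=\frac{\pi^2}{2\sqrt a}\,e^{ta}.
\]
We use Theorem~2.1, Corollary~2.10 and Proposition~2.13 of \cite{KKY26}. The first says that
\begin{equation}\label{eq:K1}
\Pp(\lambda_1<-a)\sim R\,\nu(a)\qquad\text{if }a\to\infty\text{ and }ae^{4(\log a)^2}\ll R\ll1/\nu(a).
\end{equation}
The other two imply that for each $\delta>0$ there is $c>0$ such that, for all $R>0$ and all large $a$,
\begin{gather}
\Pp(\lambda_2<-a)\le CR^2\nu(a)^2,\label{eq:K2}\\
\Pp\Bigl(\lambda_1<-a,\ \lambda_2\ge-\tfrac34a,\ \bigl|a^{1/4}\|\varphi_1\|_1-\tfrac\pi{\sqrt2}\bigr|>\delta\Bigr)\le(R\sqrt a+2)\,e^{-(\frac83+c)a^{3/2}}.\label{eq:K3}
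\end{gather}
The eigenfunction expansion \cite[Section~3]{KKY26} and Parseval's identity give
\begin{equation}\label{eq:K4}
\tilde U_R\le Re^{-t\lambda_1},\qquad 0\le\tilde U_R-\|\varphi_1\|_1^2e^{-t\lambda_1}\le Re^{-t\lambda_2}.
\end{equation}
The next lemma is a uniform version of \cite[Proposition~6.3]{KKY26}, and follows its proof.

\begin{lemma}\label{lem:uniform}
We have $\Pp(U_0>w(a))\sim\ell\,\nu(a)$, uniformly for $a/t^2$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sandwich}, it suffices to prove $\Pp(\tilde U_R>y)\sim R\nu(a)$ whenever $a\asymp t^2$, $R\sim e^t$ and $y\sim w(a)$. Put $a'=a-2$ and fix a small $\delta>0$. Let $E$ be the union of $\{\lambda_2<-3a'/4\}$ and the event in \eqref{eq:K3} at level $a'$. Since $2(3/4)^{3/2}>1$ and $(a')^{3/2}=a^{3/2}+O(t)$, \eqref{eq:K2} and \eqref{eq:K3} give $\Pp(E)=o(R\nu(a))$.

If $\lambda_1\ge-a'$, then \eqref{eq:K4} gives $\tilde U_R\le Re^{ta-2t}=o(y)$. If $\lambda_1<-a'$ and $E$ does not occur, then \eqref{eq:K4} gives
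\[
\tilde U_R=(1+O(\delta))\,w(a)\,e^{-t(\lambda_1+a)}.
\]
So outside $E$, the event $\{\tilde U_R>y\}$ lies between the two events $\{-\lambda_1>a\pm C\delta/t\}$. By \eqref{eq:K1} and $\sqrt a=O(t)$, these have probability $R\nu(a)e^{O(\delta)}$. Now let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:Laplace}
Fix $p>0$ and let $a_p:=p^2t^2/16$. Then
\begin{equation}\label{eq:pmoment}
\E[U_0^p]\sim\ell\,\Bigl(\frac{2\pi^2}{pt}\Bigr)^p\frac{(pt)^{5/2}}{8\sqrt\pi}\,e^{p^3t^3/48}.
\end{equation}
If $a_*\sim a_p$ and $(a_*-a_p)/\sqrt{pt/8}\to r_*\in[-\infty,\infty]$, then $\E[(U_0\wedge w(a_*))^p]/\E[U_0^p]\to\Phi(r_*)$.
\end{lemma}

\begin{proof}
Both moments are integrals of $py^{p-1}\Pp(U_0>y)$. By Markov's inequality and \eqref{eq:blockmoments} at $p\mp\theta$, the ranges $y<w(a_p/2)$ and $y>w(2a_p)$ contribute at most
\[
\exp\bigl(t^3[\gamma(p-\theta)+\theta p^2/32+o(1)]\bigr)\quad\text{and}\quad\exp\bigl(t^3[\gamma(p+\theta)-\theta p^2/8+o(1)]\bigr).
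\]
Since $\gamma'(p)=p^2/16$, both are $O(e^{(\gamma(p)-c)t^3})$ for small $\theta$.

On the remaining range, substitute $y=w(a)$. By Lemma~\ref{lem:uniform}, the integrand becomes
\[
(1+o(1))\,pt\,\ell\,\Bigl(\frac{\pi^2}{2\sqrt a}\Bigr)^p\frac{\sqrt a}\pi\exp\Bigl(pta-\frac83a^{3/2}\Bigr)\,da.
\]
Write $a=a_p+r\sqrt{pt/8}$. The exponent equals $p^3t^3/48-r^2/2+o(1)$ for fixed $r$, and it is at most $p^3t^3/48-cr^2$ on $[a_p/2,2a_p]$. Dominated convergence in $r$ gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
By Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}(a), we can write $B=w(a_*)$ with $a_*\sim\alpha^2t^2/16$. Lemma~\ref{lem:uniform} gives $L\nu(a_*)\to1$, that is,
\begin{equation}\label{eq:astar}
\frac83a_*^{3/2}=\log L+\log\frac{\alpha_tt}{4\pi}+o(1).
\end{equation}
Hence $ta_*=\alpha_t^2t^3/16+\alpha_t^{-1}\log(\alpha_tt/(4\pi))+o(1)$, which gives \eqref{eq:Bexplicit}. The formula for $\E[U]$ is \eqref{eq:pmoment} with $p=1$.

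For the variance, let $K(x):=\Cov(u(t,0),u(t,x))$. Since $\Gamma_\ve\ge0$, the variables $\cA_\ve$ along any two paths have nonnegative covariance, so $K\ge0$. Apply Lemma~\ref{lem:local} on the intervals of radius $|x|/3$ around $0$ and $x$. By independence, $K(x)\le C\exp(Ct^4-x^2/(72t))$ for $|x|>6$, and so $\int_{|x|>t^4}K\to0$. It follows that, for $R\in\{\ell,L\}$,
\[
\frac1R\Var\Bigl(\int_{Q_R}u(t,x)\,dx\Bigr)=\int_\R\Bigl(1-\frac{|x|}R\Bigr)_+K(x)\,dx=(1+o(1))\int_\R K(x)\,dx+o(1).
\]
By \eqref{eq:pmoment}, $\Var(U_0)\sim\E[U_0^2]\gg\ell$. Hence $\Var(U)\sim n\E[U_0^2]$, and \eqref{eq:moments} follows.

Now apply Lemma~\ref{lem:Laplace} with $p=\alpha$. By \eqref{eq:astar} and the mean value theorem,
\[
(1+o(1))\,\alpha t\,(a_*-a_\alpha)=\log L-\alpha^3t^3/24+O(\log t).
\]
So $r_*=(2/\alpha)^{3/2}s$, and
\begin{equation}\label{eq:ratio}
\frac{\E[(U_0\wedge B)^\alpha]}{\E[U_0^\alpha]}\to\Phi\bigl((2/\alpha)^{3/2}s\bigr).
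\end{equation}
For $\alpha=2$ this says that $\sigma^2/\Var(U)\to\Phi(s)$, and (ii) follows from \eqref{eq:gauss}. For $\alpha=1$, \eqref{eq:stable} gives $U=n\E[U_0\wedge B]+O_\Pp(B)$. By \eqref{eq:T1} and Fatou's lemma, $n\E[U_0\wedge B]/B\to\infty$. Thus $U/(n\E[U_0\wedge B])\to1$ in probability, and \eqref{eq:ratio} gives (i).
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:plane}

In this section $t$ is fixed, $\alpha=t_*/t$, and constants may depend on $t$. For an open square $D$, let $H_{\ve,D}$ be the operator $H_\ve:=\Delta+\xi_\ve-c_\ve$ on $D$ with Dirichlet boundary conditions, and let $\Lambda_\ve(D)$ be its largest eigenvalue. Then $u_\ve^D(t,\cdot)=e^{tH_{\ve,D}}\one_D$. We use two known results.

First, $H_{\ve,D}$ converges in probability in the resolvent sense to a self-adjoint operator, and $\Lambda_\ve(D)$ converges in probability to its largest eigenvalue $\Lambda(D)$ \cite{Lab19,HsL23}. In particular, $u^D_\ve(t,\cdot)$ converges in $L^2(D)$, in probability, to a limit $u^D$. The eigenvalue tail bound of \cite[Theorem~2]{HsL23} (see also \cite{CvZ21}) gives $\Pp(\Lambda(D)>x)\le C_s|D|e^{-sx}$ for $0<s<t_*$, $x\ge0$ and $|D|\ge4$. Hence
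\begin{equation}\label{eq:HsL}
\E\bigl[e^{pt\Lambda(D)}\bigr]\le C_p|D|,\qquad 0<p<\alpha,\quad |D|\ge4.
\end{equation}
The finite part of $c_\ve$ affects only the constants here.

Second, by \cite[Lemma~1.1, Corollary~1.2 and Proposition~1.3]{HaL15}, there are smooth fields $Y_\ve$ such that $Y_\ve$ and
\[
Z_\ve:=|\nabla Y_\ve|^2-c_\ve+\xi_\ve-\Delta Y_\ve
\]
converge in probability in the H\"older spaces $C^{3/4}$ and $C^{-1/4}$, respectively, with weight $(1+|x|)^{1/4}$. Let $K_\ve$ be one plus the sum of these two weighted norms. Then $K_\ve$ is tight as $\ve\downarrow0$. If $g\in H^1$ has compact support and $f=e^{-(Y_\ve-b)}g$ with $b$ constant, integration by parts gives
\begin{equation}\label{eq:form}
\langle f,H_\ve f\rangle=\int e^{-2(Y_\ve-b)}\bigl(-|\nabla g|^2+Z_\ve g^2\bigr).
\end{equation}
Recall also that multiplication is continuous from $C^{3/4}\times C^{-1/4}$ to $C^{-1/4}$.

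We begin with a replacement for Lemma~\ref{lem:local}. It uses the finite propagation speed method of \cite{CGT82}.

\begin{lemma}\label{lem:upper2d}
For $0<p<\alpha$ and $R\ge1$,
\[
\E\Bigl[\Bigl(\int_{Q_R}\bigl(u(t,\cdot)-u^{Q_{2R}}\bigr)\Bigr)^p\Bigr]\le C_pe^{-c_pR^2},\qquad
\E\Bigl[\Bigl(\int_{Q_R}u(t,\cdot)\Bigr)^p\Bigr]\le C_pR^{2p+2}.
\]
\end{lemma}

\begin{proof}
For $i\ge1$, let $D_i:=Q_{2^iR}$ and $S_{i,\ve}:=\langle e^{tH_{\ve,D_i}}\one_{Q_R},\one_{D_i}\rangle$. By \eqref{eq:FK}, $S_{i,\ve}\uparrow\int_{Q_R}u_\ve(t,\cdot)$ as $i\to\infty$.

Fix $i$ and put $\Lambda=\Lambda_\ve(D_{i+1})$. For $D\in\{D_i,D_{i+1}\}$, the operator $\Lambda-H_{\ve,D}$ is nonnegative, and
\[
e^{tH_{\ve,D}}\one_{Q_R}=e^{t\Lambda}\int_\R\frac{e^{-s^2/(4t)}}{\sqrt{4\pi t}}\cos\bigl(s\sqrt{\Lambda-H_{\ve,D}}\bigr)\one_{Q_R}\,ds.
\]
The cosine term solves a wave equation with a smooth potential, which has propagation speed one. It is therefore the same for both choices of $D$ when $|s|<2^{i-2}R$. For every $s$, its $L^2$ norm is at most $R$. Hence
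\begin{equation}\label{eq:wave}
0\le S_{i+1,\ve}-S_{i,\ve}\le2|D_{i+1}|\exp\Bigl(t\Lambda_\ve(D_{i+1})-\frac{4^iR^2}{64t}\Bigr).
\end{equation}

To exchange the sum over $i$ with the limit in $\ve$, we use the rough bound
\begin{equation}\label{eq:rough}
\Lambda_\ve(Q_r)\le CK_\ve^4\,r,\qquad r\ge1.
\end{equation}
To prove it, let $K=K_\ve r^{1/4}$ and $\delta=K^{-2}$. Consider a ball of radius $\delta$, centered at $x$, that meets $Q_r$. The rescaled fields $Y_\ve(x+\delta\,\cdot)-Y_\ve(x)$ and $\delta^2Z_\ve(x+\delta\,\cdot)$ have local $C^{3/4}$ and $C^{-1/4}$ norms at most $CK\delta^{3/4}\le C$. For $g$ supported in the unit ball,
\[
|\langle V,g^2\rangle|\le C\|V\|_{C^{-1/4}}\|g^2\|_{W^{1,1}}\le C\|V\|_{C^{-1/4}}\|g\|_{H^1}\|g\|_2.
\]
So \eqref{eq:form} with $b=Y_\ve(x)$, after rescaling, gives $\langle f,H_\ve f\rangle\le C\delta^{-2}\|f\|_2^2$ for $f$ supported in the ball. Choose a partition of unity $\sum_m\chi_m^2=1$ subordinate to balls of radius $\delta$, with $\sum_m|\nabla\chi_m|^2\le C\delta^{-2}$. The identity
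\[
\langle f,H_\ve f\rangle=\sum_m\langle\chi_mf,H_\ve\chi_mf\rangle+\sum_m\|f\nabla\chi_m\|_2^2
\]
then gives \eqref{eq:rough}.

By \eqref{eq:rough}, the bounds \eqref{eq:wave} are summable in $i$, uniformly in $\ve$ as long as $K_\ve$ stays bounded. Since $K_\ve$ is tight, we may let $\ve\downarrow0$ and obtain, almost surely,
\[
0\le\int_{Q_R}\bigl(u(t,\cdot)-u^{Q_{2R}}\bigr)\le2\sum_{i\ge1}|D_{i+1}|\exp\Bigl(t\Lambda(D_{i+1})-\frac{4^iR^2}{64t}\Bigr).
\]
Also $\int_{Q_R}u^{Q_{2R}}\le|D_1|e^{t\Lambda(D_1)}$. Both claims now follow from \eqref{eq:HsL}, by Minkowski's inequality if $p\ge1$ and by subadditivity if $p<1$.
\end{proof}

\begin{lemma}\label{lem:lower2d}
We have $\liminf_{r\to\infty}r^{-1}\log\Pp(M(t)>e^r)\ge-\alpha$.
\end{lemma}

\begin{proof}
Fix $g\in C_c^\infty(\R^2)$ with $\|g\|_2=1$, and put $\beta=\|\nabla g\|_2^2$ and $q=\|g\|_4^4$. For large $a$, the function $g_a(x):=\sqrt a\,g(\sqrt a\,x)$ is supported in $Q_1$. With $\psi:=(2\beta/q)g_a^2$, we have
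\[
\|g_a\|_2=1,\qquad\|\nabla g_a\|_2^2=\beta a,\qquad\int\psi g_a^2=2\beta a,\qquad\|\psi\|_2^2=4\beta^2a/q.
\]
Choose $K$ with $\Pp(K_\ve\le K)\ge1/2$ for all small $\ve$, and let $f:=e^{-(Y_\ve-Y_\ve(0))}g_a$. On $\{K_\ve\le K\}$ we have $f=(1+o(1))g_a$ as $a\to\infty$, uniformly in $\ve$, and the term with $Z_\ve$ in \eqref{eq:form} is $O(a^{1/8})$.

Replacing $\xi$ by $\xi+\psi$ turns $H_{\ve,Q_1}$ into $H':=H_{\ve,Q_1}+j_\ve*\psi$. On the same event, for $\ve$ small depending on $a$, we thus have $\langle f,H'f\rangle=(1+o(1))\beta a$. Fix $\delta>0$. Positivity of the semigroup and Jensen's inequality for the spectral measure give, for large $a$,
\[
\langle\one_{Q_1},e^{tH'}\one_{Q_1}\rangle\ge\frac{\langle f,e^{tH'}f\rangle}{\|f\|_\infty^2}\ge\frac{\|f\|_2^2}{\|f\|_\infty^2}\exp\Bigl(t\,\frac{\langle f,H'f\rangle}{\|f\|_2^2}\Bigr)\ge e^{(1-\delta)t\beta a}.
\]
So the event $\{\int_{Q_1}u_\ve(t,\cdot)\ge e^{(1-\delta)t\beta a}\}$ has probability at least $1/2$ under the law of $\xi+\psi$. By the Cameron--Martin formula and the Neyman--Pearson lemma, its probability under the law of $\xi$ is at least $\bar\Phi(\|\psi\|_2)$. Letting $\ve\downarrow0$, we get
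\[
\Pp\bigl(M(t)\ge e^{(1-\delta)t\beta a}\bigr)\ge\exp\bigl(-(1+o(1))\,2\beta^2a/q\bigr).
\]
The lower limit in the lemma is therefore at least $-2\beta/((1-\delta)qt)$. Let $\delta\downarrow0$, and note that the infimum of $2\beta/q$ over $g$ is $t_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $R\ge1$. The proof of Lemma~\ref{lem:class}(ii) applies to $\int_{Q_R}u_\ve$ for any constant $c_\ve$. By Lemmas~\ref{lem:class}(i) and~\ref{lem:lower2d}, $X:=\int_{Q_R}u(t,\cdot)$ belongs to $\cE$. If $\log R=o(h)$, then Lemmas~\ref{lem:upper2d} and~\ref{lem:lower2d} give \eqref{eq:H1} and \eqref{eq:H2} for any $J>0$, with $x_0=J/\alpha$.

First take $R=1$, $J=1$, $n=1/\Pp(M(t)>x)$ and $h=\log n$, and let $x\to\infty$. By uniqueness $B=x$, and \eqref{eq:T1} is the claimed regular variation.

Next let $t>t_*/2$, so that $\alpha<2$, and take $R=\ell$, $h=\log L$ and $J=2$. Proposition~\ref{prop:tail} gives $B=L^{2/\alpha+o(1)}$. Let $v_z$ be the integral of $u^{D_z}$ over cell $z$, where $D_z$ is the concentric square of side $2\rho$. This variable depends only on the noise in the $1$-neighborhood of $D_z$, so condition (a) of Proposition~\ref{prop:sums} holds. Condition (b) follows from Lemma~\ref{lem:upper2d} with $R=\rho$, because $\rho^2\gg h$. Proposition~\ref{prop:sums} gives \eqref{eq:stable}.
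\end{proof}

\appendix
\section{Auxiliary estimates for Theorem~\ref{thm:main}}\label{app}

Here we assume \eqref{eq:Dalang}. All constants are independent of $\ve$.

\begin{lemma}\label{lem:exp}
\begin{enumerate}
\item[(i)] For $\lambda\ge1$, $t>0$ and $x\in\R^d$,
\[
\E_x\exp\Bigl(\lambda\int_0^t\Gamma_\ve(W_s)\,ds\Bigr)\le2\exp(C\lambda^{1/\eta}t).
\]
\item[(ii)] For fixed $\lambda$ and $t$, the same expectation for a Brownian bridge on $[0,t]$ is bounded uniformly in its endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le1$, \eqref{eq:Dalang} gives
\[
\sup_x\E_x\int_0^s\Gamma_\ve(W_r)\,dr\le\int\bigl(s\wedge|k|^{-2}\bigr)\mu(dk)\le Cs^\eta.
\]
By Khasminskii's lemma, the exponential moment over a time interval of length $(2C\lambda)^{-1/\eta}$ is at most $2$. The Markov property gives (i).

For (ii), expand the exponential and write each $\Gamma_\ve$ as the Fourier transform of a nonnegative measure. A centered Gaussian vector has a positive characteristic function, so every term is largest when both endpoints are $0$. For that bridge, the Cauchy--Schwarz inequality and time reversal reduce the claim to the interval $[0,t/2]$, with $2\lambda$ in place of $\lambda$. On this interval the bridge has density at most $2^{d/2}$ with respect to $\Pp_0$, and (i) applies.
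\end{proof}

\begin{lemma}\label{lem:local}
Let $m\ge2$ be an integer and $t\ge1$. Then $\E[u_\ve(t,x)^m]\le\exp(C_mt^{1+1/\eta})$. If $D\supset x+Q_{2r}$, then
\[
\E\bigl[(u_\ve(t,x)-u_\ve^D(t,x))^m\bigr]\le\exp\Bigl(C_mt^{1+1/\eta}-\frac{r^2}{4t}\Bigr).
\]
\end{lemma}

\begin{proof}
Integrating out the noise gives $\E[u_\ve(t,x)^m]=\E_x^{\otimes m}[e^I]$, where
\begin{equation}\label{eq:replica}
I=\frac12\Var\Bigl(\sum_{i}\cA_\ve(W^i)\Bigr)\ \text{ in case (S)},\qquad
I=\sum_{i<i'}\int_0^t\Gamma_\ve(W_s^i-W_s^{i'})\,ds\ \text{ in case (W)}.
\end{equation}
The variance is taken with the paths fixed. In case (W), $W^i-W^{i'}$ is a Brownian motion run at twice the speed. So H\"older's inequality and Lemma~\ref{lem:exp} give $\E_x^{\otimes m}[e^{2I}]\le e^{C_mt}$. In case (S),
\[
I\le m\sum_i\int_0^t\!\!\int_s^t\Gamma_\ve(W^i_{s'}-W^i_s)\,ds'\,ds.
\]
Jensen's inequality in $s$ and Lemma~\ref{lem:exp} with $\lambda=2mt$ give $\E_x^{\otimes m}[e^{2I}]\le\exp(C_mt^{1+1/\eta})$.

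The $m$-th moment of $u_\ve-u_\ve^D$ is the expectation of $e^I$ on the event that all $m$ paths leave $D$ by time $t$. By the reflection principle, each path does so with probability at most $2de^{-r^2/(4t)}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{thebibliography}{BAMR19}

\bibitem[BABM05]{BABM05} G.~Ben Arous, L.~Bogachev and S.~Molchanov, Limit theorems for sums of random exponentials, \emph{Probab. Theory Related Fields} 132 (2005).

\bibitem[BAMR05]{BAMR05} G.~Ben Arous, S.~Molchanov and A.~Ram\'irez, Transition from the annealed to the quenched asymptotics for a random walk on random obstacles, \emph{Ann. Probab.} 33 (2005).

\bibitem[BAMR19]{BAMR19} G.~Ben Arous, S.~Molchanov and A.~Ram\'irez, Stable limit laws for reaction-diffusion in random environment, in \emph{Probability and Analysis in Interacting Physical Systems}, Springer, 2019.

\bibitem[BC95]{BC95} L.~Bertini and N.~Cancrini, The stochastic heat equation: Feynman--Kac formula and intermittence, \emph{J. Stat. Phys.} 78 (1995).

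\bibitem[CGT82]{CGT82} J.~Cheeger, M.~Gromov and M.~Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982).

\bibitem[Che14]{Che14} X.~Chen, Quenched asymptotics for Brownian motion in generalized Gaussian potential, \emph{Ann. Probab.} 42 (2014).

\bibitem[Che23]{CheW23} W.-K.~Chen, A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses, arXiv:2311.08351.

\bibitem[Che26]{CheY26} Y.~Chen, Gaussian convexity principles for sharp moderate deviations of Gaussian maxima and critical SK free energy variance, arXiv:2607.21392.

\bibitem[CM07]{CM07} M.~Cranston and S.~Molchanov, Quenched to annealed transition in the parabolic Anderson problem, \emph{Probab. Theory Related Fields} 138 (2007).

\bibitem[CvZ21]{CvZ21} K.~Chouk and W.~van Zuijlen, Asymptotics of the eigenvalues of the Anderson Hamiltonian with white noise potential in two dimensions, \emph{Ann. Probab.} 49 (2021).

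\bibitem[Ehr83]{Ehr83} A.~Ehrhard, Sym\'etrisation dans l'espace de Gauss, \emph{Math. Scand.} 53 (1983).

\bibitem[GL23]{GL23} P.~Ghosal and Y.~Lin, Lyapunov exponents of the SHE under general initial data, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59 (2023); arXiv:2007.06505.

\bibitem[GS15]{GS15} J.~G\"artner and A.~Schnitzler, Stable limit laws for the parabolic Anderson model between quenched and annealed behaviour, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015).

\bibitem[HaL15]{HaL15} M.~Hairer and C.~Labb\'e, A simple construction of the continuum parabolic Anderson model on $\R^2$, \emph{Electron. Commun. Probab.} 20 (2015).

\bibitem[HHNT15]{HHNT15} Y.~Hu, J.~Huang, D.~Nualart and S.~Tindel, Stochastic heat equations with general multiplicative Gaussian noises: H\"older continuity and intermittency, \emph{Electron. J. Probab.} 20 (2015).

\bibitem[HsL23]{HsL23} Y.-S.~Hsu and C.~Labb\'e, Asymptotic of the smallest eigenvalues of the continuous Anderson Hamiltonian in $d\le3$, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11 (2023).

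\bibitem[KKY26]{KKY26} K.~Kim, U.~Kim and J.~Yi, Limit theorems for the one-dimensional parabolic Anderson model with white noise potential, arXiv:2609.19971.

\bibitem[KT24]{KT24} S.~Kuzgun and R.~Tao, Time-dependent averages of a critical long-range stochastic heat equation, arXiv:2411.09058.

\bibitem[KY22]{KY22} K.~Kim and J.~Yi, Limit theorems for time-dependent averages of nonlinear stochastic heat equations, \emph{Bernoulli} 28 (2022).

\bibitem[Lab19]{Lab19} C.~Labb\'e, The continuous Anderson Hamiltonian in $d\le3$, \emph{J. Funct. Anal.} 277 (2019).

\bibitem[LX26]{LX26} Z.~Liu and Z.~Xie, Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC, arXiv:2609.12820.

\bibitem[Mat22]{Mat22} T.~Matsuda, Integrated density of states of the Anderson Hamiltonian with two-dimensional white noise, \emph{Stochastic Process. Appl.} 153 (2022).

\bibitem[Pet75]{Pet75} V.~V.~Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

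\bibitem[PV18]{PV18} G.~Paouris and P.~Valettas, A Gaussian small deviation inequality for convex functions, \emph{Ann. Probab.} 46 (2018).

\end{thebibliography}

\end{document}
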